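\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Sharp waist inequalities for Urysohn width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y^m$ be a PL map whose fibers have first Betti number at most $\beta$ and Urysohn $1$-width at most $w$. Balitskiy and Berdnikov proved that $\UW_{m+1}(X)\le(2\beta m+m^2+m+1)w$. We prove that $\UW_{m+1}(X)\le C(1+m\beta^{1/3})w$ with an absolute constant $C$. The exponent $1/3$ is optimal for every $m$, and we also find the optimal exponents for the higher widths of $X$. For contractible fibers and every $d\ge1$, we show that the $d$-widths of the fibers control $\UW_{(m+1)d}(X)$ and no width of smaller index. This settles the question of Balitskiy and Berdnikov for topologically trivial fibers.
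\end{abstract}
\maketitle

\section{Introduction}

The Urysohn width $\UW_k(S)$ of a compact metric space $S$ is the infimum of the meshes of its open covers of multiplicity at most $k+1$. All polyhedra are compact. A \emph{metric polyhedron} is a polyhedron with any metric inducing its topology, and subsets carry the restricted metric. For a map $f\colon X\to Y$ put
\[
w_d(f)=\sup_{y\in Y}\UW_d(f^{-1}(y)).
\]
Throughout, $X$ is a metric polyhedron and $Y$ is a polyhedron of dimension at most $m$, where $m\ge1$.

\subsection*{Previous results}
Gromov \cite{Gr88} proved that $\UW_{(m+1)d+m}(X)\le w_d(f)$ for every continuous $f$. Without hypotheses on the fibers, the index cannot be lowered \cite[Theorem 2.2]{BB}. The main theorem of Balitskiy and Berdnikov \cite[Theorem 3.16 and Lemma 3.17]{BB} states that, if $f$ is PL and its fibers have first Betti number $b_1\le\beta$, then
\begin{equation}\label{old}
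\UW_{m+1}(X)\le(2\beta m+m^2+m+1)\,w_1(f).
\end{equation}
They remark that this does not seem sharp, since Gromov's example only forces growth of order $\beta^{1/3}$.

They also ask when $w_d(f)$ controls $\UW_{n-1}(X)$ for a Riemannian $n$-manifold $X$, if the fibers are topologically simple. They give counterexamples with ball fibers for $d\ge m$ and $n=(m+1)d-m(m-1)$ \cite[Theorem 4.1]{BB}. For $d\ge2$, the known positive answer was Gromov's, which requires $n>(m+1)d+m$. I know of no later improvement of these results.

\subsection*{New results}

\begin{theorem}\label{A}
Let $\beta\ge0$ be an integer, and let $f\colon X\to Y$ be a PL map whose fibers satisfy $b_1\le\beta$. Then
\begin{enumerate}
\item[(a)] $\UW_{m+1}(X)\le(m+1)(\beta+1)\,w_1(f)$;
\item[(b)] for $1\le j\le m$,
\[
\UW_{m+j}(X)\le\bigl(30+2000\,j\,m\,\beta^{1/(2j+1)}\bigr)\,w_1(f).
\]
\end{enumerate}
The exponent in \textup{(b)} is optimal:
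\begin{enumerate}
\item[(c)] for all $1\le j\le m$ and $\beta\ge1$ there is such a map on the Euclidean cube $X=[0,1]^{m+j+1}$, with $\UW_{m+j}(X)\ge1$ and $w_1(f)\le C_j\beta^{-1/(2j+1)}$. Here $C_j$ depends only on $j$.
\end{enumerate}
\end{theorem}

The constant in (a) is smaller than the one in \eqref{old} for all $m$ and $\beta$. Part (b) with $j=1$ closes the gap between $\beta$ and $\beta^{1/3}$. For $\beta=0$ it replaces $m^2+m+1$ by an absolute constant. The range $j>m$ is covered by Gromov's inequality. Part (c) is only a count of cells in the known examples of \cite{Gr88,BB}.

\begin{theorem}\label{B}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] If $f\colon X\to Y$ is a continuous surjection with contractible fibers, then
\[
\UW_{(m+1)d}(X)\le(2m+1)\,w_d(f).
\]
\item[(b)] Let $m+d<n\le(m+1)d$ and $\eps>0$. There is a Riemannian metric on $X=[0,1]^n$ with $\UW_{n-1}(X)\ge1$ for which the coordinate projection $f\colon X\to[0,1]^m$ has $w_d(f)<\eps$.
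\end{enumerate}
\end{theorem}

Thus, for contractible fibers, the question of \cite{BB} has a positive answer exactly when $n>(m+1)d$. For instance, \cite{BB} singles out maps $X^{k^2}\to Y^{k-1}$ and the range $k-1<d<2k-1$ as unresolved. By (b), all these widths of the fibers can be arbitrarily small.

The numerical constants are not optimized. I do not know whether the factor $m$ in Theorem~\ref{A}(b) is necessary.

\subsection*{Method and credit}
For Theorem~\ref{A}(b) we construct a function on $X$ whose level sets in each fiber have small components, except near $(m+1)\beta$ points. We then treat these points with a parametric version of Papasoglu's minimal separator argument \cite{Pa}; see also \cite{Gu,LLNR,Na}. A related recent inequality \cite[Theorem 1.6]{HOST} bounds a width by covering numbers of fibers, but not with the critical exponent needed here. Slicing by distance functions goes back to \cite{Gr83}, and counting leaves by $b_1$ is an idea of \cite{BB}.

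Theorem~\ref{B}(a) uses null-homotopies in an enlarged nerve, a device also used for surgeries in \cite{BI}. Theorem~\ref{B}(b) uses the higher Blakers--Massey theorem and a shrinking of the metric along arcs in the spirit of \cite{FO}.

\section{Preliminaries and proof of Theorem \ref{A}(a)}\label{prelim}

A continuum is a nonempty compact connected set, and $B(x,r)$ is an open ball. The \emph{nerve map} of a finite open cover $\{U\}$ is given by a partition of unity $\{\phi_U\}$ with $\{\phi_U>0\}=U$.

\begin{lemma}\label{comp}
Let $g\colon K\to P$ be a continuous map of polyhedra with $\dim P\le k$, and let $\kappa$ be a continuous map from $K$ to a metric space. Suppose that $\diam\kappa(C)<R$ for every continuum $C$ in a fiber of $g$. Then $K$ has a finite open cover of multiplicity at most $k+1$ whose members have $\kappa$-images of diameter less than $R$.
\end{lemma}

\begin{proof}
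Take an open cover of $P$ of multiplicity at most $k+1$ and mesh less than $\eta$. The components of the preimages of its members are open. Let $\mathcal C_\eta(g)$ be a finite cover of $K$ selected from them. Suppose that, for a sequence $\eta\to0$, some $C_\eta\in\mathcal C_\eta(g)$ has $\diam\kappa(C_\eta)\ge R$. A subsequence of the closures converges in the Hausdorff metric to a continuum $C$ in a fiber of $g$. Then $\diam\kappa(C)\ge R$, a contradiction.
\end{proof}

By scaling, it suffices to prove each upper bound $\UW_k(X)\le c\,w_d(f)$ in the form ``$w_d(f)<1$ implies $\UW_k(X)\le c$''. So assume $w_d(f)<1$.

For a simplex $\sigma$ of a triangulation of $Y$, let $\st\sigma$ be the union of the interiors of the simplices containing $\sigma$, and put $X_\sigma=f^{-1}(\st\sigma)$. Each fiber has a finite cover of multiplicity at most $d+1$ by open subsets of $X$ of diameter less than $1$ (see \cite[\S1]{BB}). These sets also cover all nearby fibers. Hence, for a sufficiently fine triangulation, each $X_\sigma$ has a finite cover $\mathcal U_\sigma$ of multiplicity at most $d+1$ by open subsets of $X_\sigma$ of diameter less than $1$.

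Let $t_\sigma\colon Y\to[0,1]$ be the coordinate of the barycenter $\hat\sigma$ in the barycentric subdivision, and put
\[
I(y)=\{\sigma:t_\sigma(y)>0\}.
\]
This is a chain under inclusion, so $|I(y)|\le m+1$. Also $f^{-1}(y)\subset X_\sigma$ for $\sigma\in I(y)$.

\subsection*{The setting of Theorem \ref{A}}
Until the end of Section~\ref{glue}, we have $d=1$, and we choose the triangulations so that $f$ is simplicial. Scaling to zero the coordinates at vertices not lying over $\sigma$ deformation retracts $X_\sigma$ onto $f^{-1}(\mathring\sigma)\cong\mathring\sigma\times f^{-1}(\hat\sigma)$. Thus $b_1(X_\sigma)\le\beta$.

By shrinking the covers of the fibers, we may take the members of $\mathcal U_\sigma$ to be complements of subpolyhedra of $X$. They then have finitely many components, so we may assume that they are connected. The nerve $Z_\sigma$ of $\mathcal U_\sigma$ is a graph. The members are path connected, so every edge loop of $Z_\sigma$ lifts up to homotopy under the nerve map $p_\sigma\colon X_\sigma\to Z_\sigma$. Therefore
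\[
b_1(Z_\sigma)\le\beta .
\]
The fibers of $p_\sigma$ have diameter less than $1$.

\begin{proof}[Proof of Theorem \ref{A}(a)]
For this proof only, add edges to make each nonempty $Z_\sigma$ connected without changing $b_1$. Let $\delta_\sigma$ be the path distance from a fixed vertex of $Z_\sigma$. Define
\[
g(x)=\max_{\sigma\in I(f(x))}t_\sigma(f(x))\,e^{-\delta_\sigma(p_\sigma(x))}.
\]
Each term extends continuously by zero to $X$, so $g\colon X\to(0,1]$ is continuous.

Let $C$ be a continuum on which $(f,g)=(y,c)$. For $\sigma\in I(y)$ put $a_\sigma=\log(t_\sigma(y)/c)$. On $C$ we have $\delta_\sigma\circ p_\sigma\ge a_\sigma$ for every $\sigma\in I(y)$, and at each point equality holds for some $\sigma$.

The set $p_\sigma(C)$ lies in one component of $\{\delta_\sigma\ge a_\sigma\}$. Suppose this component contains $r\ge1$ points of the finite level set $\{\delta_\sigma=a_\sigma\}$. It meets the connected graph $\{\delta_\sigma\le a_\sigma\}$ in exactly these points. Hence $r-1\le b_1(Z_\sigma)\le\beta$.

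Thus $C$ is covered by at most $(m+1)(\beta+1)$ closed subsets of diameter less than $1$. Since $C$ is connected, $\diam C<(m+1)(\beta+1)$. Apply Lemma~\ref{comp} to $(f,g)\colon X\to Y\times[0,1]$ with $\kappa=\mathrm{id}$.
\end{proof}

\section{Small level sets away from a few points}

Choose a maximal forest $T_\sigma\subset Z_\sigma$, and a root in each of its trees. For each edge $\{U,U'\}$ of $Z_\sigma$ outside $T_\sigma$, choose a point of $U\cap U'$. These points form a set $A_\sigma$ with $|A_\sigma|\le\beta$. For a chain $I$ of simplices put
\[
A(I)=\bigcup_{\sigma\in I}A_\sigma,\qquad\text{so that}\quad|A(I)|\le(m+1)\beta .
\]

The vertices of $T_\sigma$ are subsets of $X$. Call a subtree \emph{short} if the union of its vertices has diameter at most $3$. Every edge is short. For $U\in\mathcal U_\sigma$, let $\ell(U)\ge1$ be the least length of a sequence of short subtrees in which the first contains a root, the last contains $U$, and consecutive ones share a vertex. Choose distinct numbers $\theta_U\in[0,1)$ and define
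\[
h_\sigma=\sum_{U\in\mathcal U_\sigma}(\ell(U)+\theta_U)\,\phi_U\colon X_\sigma\to[1,\infty).
\]
This bounded function is the composition of $p_\sigma$ with a finite-to-one function on $Z_\sigma$. Consequently
\begin{equation}\label{single}
\text{a connected set on which $h_\sigma$ is constant has diameter less than $1$.}
\end{equation}

\begin{lemma}\label{level}
Let $C\subset f^{-1}(y)$ be a continuum of diameter at least $30$ on which the function $h=\max_{\sigma\in I(y)}t_\sigma(y)h_\sigma$ is constant. Then every point of $C$ is at distance less than $16$ from some point of $A(I(y))$.
\end{lemma}

\begin{proof}
Suppose that this fails for $x\in C$. The continuum $C$ is not contained in the closed ball of radius $14$ about $x$. By the boundary bumping theorem, it has a subcontinuum $C'$ inside that ball which contains $x$ and a point $x'$ with $\dist(x,x')=14$. We will find a single point $z\in C'$ such that
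\begin{equation}\label{convex}
h_\sigma(z)<\max\{h_\sigma(x),h_\sigma(x')\}\qquad\text{for all }\sigma\in I(y).
\end{equation}
This gives $h(z)<\max\{h(x),h(x')\}$, which is a contradiction.

Write $I(y)=\{\sigma_0\subset\dots\subset\sigma_k\}$ and $\Omega_i=X_{\sigma_i}\cap B(x,15)$. Then $\Omega_0\supset\dots\supset\Omega_k\supset C'$. If $\{U,U'\}$ is an edge of $Z_{\sigma_i}$ outside $T_{\sigma_i}$, then $U\cap U'$ misses $B(x,15)$. So the nerve of the restriction of $\mathcal U_{\sigma_i}$ to a connected subset of $\Omega_i$ is a subtree of $T_{\sigma_i}$. This gives:

\begin{itemize}
\item[$(*)$] If a connected set $E\subset\Omega_i$ meets $U,U'\in\mathcal U_{\sigma_i}$, then $T_{\sigma_i}$ contains a simple path $[U,U']$ joining them, and $E$ meets every vertex of this path.
\end{itemize}

\emph{Step 1: nested separators.}
Apply $(*)$ with $i=0$ and $E=C'$ to members containing $x$ and $x'$. The union of the vertices of the resulting path is connected. So some vertex $W$ contains a point at distance $7$ from $x$. Put $S_{-1}=\overline W$. This set has diameter less than $1$, lies in $B(x,8)$, and has distance greater than $6$ from both $x$ and $x'$. By $(*)$, it meets every connected subset of $\Omega_0$ containing $x$ and $x'$.

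For $i=0,\dots,k$ make the following definitions, taking closures and frontiers in $\Omega_i$:
\begin{itemize}
\item $D_i$ is the component of $x$ in $\Omega_i\setminus S_{i-1}$;
\item $D_i'$ is the component of $x'$ in $\Omega_i\setminus\overline{D_i}$;
\item $S_i$ is the frontier of $D_i'$.
\end{itemize}
To justify this, assume inductively that $S_{i-1}\cap\Omega_i$ is closed in $\Omega_i$ and separates $x$ from $x'$ there. By local connectedness, $D_i$ is open and its frontier lies in $S_{i-1}$. Hence $x'\notin\overline{D_i}$, the set $D_i'$ is defined and open, and
\[
S_i\subset\overline{D_i}\cap\overline{D_i'}\cap S_{i-1}.
\]
Every connected subset of $\Omega_i$ meeting both $D_i$ and $D_i'$ meets $S_i$, so the induction continues. In particular there is a point $z\in C'\cap S_k$, and it lies in every $S_i$.

\emph{Step 2: proof of \eqref{convex}.}
Fix $\sigma=\sigma_i$. Among the members of $\mathcal U_\sigma$ containing $x$, choose $U$ with least $\ell$. Choose $U'\ni x'$ in the same way. Among the members containing $z$, choose $V$ with greatest $\ell$. By $(*)$, all three lie in one tree. Let $M$ be their median in that tree.

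The open set $V$ meets $D_i$ and $D_i'$. By $(*)$, so does every vertex of $[V,M]=[V,U]\cap[V,U']$. We claim that all these vertices meet $S_i$. This is true for $V$. If a vertex meets $S_i$, then the next one lies in $B(x,10)$, hence in $\Omega_i$. It is connected and meets $D_i$ and $D_i'$, so it too meets $S_i$. This proves the claim. Since $\diam S_i<1$, the path $[V,M]$ is short, and therefore
\[
\ell(V)\le\ell(M)+1 .
\]

The vertex $M$ lies on the path from the root to $U$ or on the path from the root to $U'$. The two cases are treated identically, so assume the first. A shortest sequence of short subtrees from the root to $U$ has a term containing $M$. If $\ell(U)\le\ell(M)+1$, this is one of its last two terms, and then $\diam(U\cup M)\le6$. That is impossible, because $x\in U$ and $M$ meets $S_{-1}$. Hence $\ell(U)\ge\ell(M)+2$, and
\[
h_\sigma(x)\ge\ell(U)\ge\ell(V)+1>h_\sigma(z).\qedhere
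\]
\end{proof}

\section{Separating a family of finite sets}

The \emph{$s$-components} of a finite metric space are the components of the graph joining points at distance at most $s$. For $E\subset P\times\mathcal A$ we write $E(y)=\{a:(y,a)\in E\}$.

\begin{lemma}\label{sep}
Let $P$ be a polyhedron of dimension at most $m$, and let $\mathcal A$ be a finite metric space. Let $E\subset P\times\mathcal A$ be closed, with $|E(y)|\le N$ for all $y$. Let $s>0$, and let $k,L$ be positive integers with $L^{k+1}>(m+1)^kN$. Then $E$ is covered by open sets $O_0,\dots,O_k\subset P\times\mathcal A$ such that every $s$-component of every $O_i(y)$ has diameter at most $R=2(k+1)Ls$.
\end{lemma}

\begin{proof}
Put $r_i=(k+1-i)Ls$ and $N_i=N((m+1)/L)^i$. Starting with $E_0=E$, we construct open sets $O_i$ and closed sets $E_{i+1}=E_i\setminus O_i$. We maintain the following property: every closed ball of radius $r_i$ in $\mathcal A$ contains at most $N_i$ points of each $E_i(y)$.

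Suppose that $E_i$ is given, with $i\le k$. Since $E_i$ is closed, $E_i(y')\subset E_i(y)$ for all $y'$ near $y$. So there are a finite closed cover $\{F\}$ of $P$ of multiplicity at most $m+1$, and slices $B_F=E_i(y_F)$, such that $E_i(y)\subset B_F$ for $y\in F$. Choose $S_F\subset B_F$ of least cardinality such that the $s$-components of $B_F\setminus S_F$ have diameter at most $R$.

We claim that the closed ball $D$ of radius $r_{i+1}$ about any $a\in\mathcal A$ contains at most $N_i/L$ points of $S_F$. One of the $L$ disjoint shells
\[
\{b\in B_F:r<\dist(a,b)\le r+s\},\qquad r=r_{i+1},\ r_{i+1}+s,\ \dots,\ r_i-s,
\]
has at most $N_i/L$ points. Let $S'$ be the union of this shell and $S_F\setminus D$. An $s$-component of $B_F\setminus S'$ cannot cross the shell. If it lies inside, its diameter is at most $2r_i\le R$. If it lies outside, it is contained in an $s$-component of $B_F\setminus S_F$. Minimality therefore gives $|S'|\ge|S_F|$, which proves the claim.

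Define $O_i$ by
\[
O_i(y)=\bigcap_{F\ni y}(B_F\setminus S_F).
\]
It is open because the sets $F$ are closed, and the $s$-components of its slices have diameter at most $R$. Moreover $E_{i+1}(y)\subset\bigcup_{F\ni y}S_F$, so the claim gives the inductive property. At the last step $N_k/L<1$, so every $S_F$ is empty and $E_{k+1}=\varnothing$.
\end{proof}

\section{Proof of Theorem \ref{A}(b) and (c)}\label{glue}

\begin{proof}[Proof of (b)]
\emph{Step 1: a cover with few large members.}
Extend the functions $(t_\sigma\circ f)h_\sigma$ continuously by zero to $X$. Let $\lambda_1(x)\ge\dots\ge\lambda_j(x)$ be the $j$ largest of their values at $x$, counted with repetition and padded with zeros if necessary. For large $H$ we obtain a continuous map
\[
\Theta=(f,\lambda_1,\dots,\lambda_j)\colon X\to Y\times[0,H]^j .
\]
Let $C\subset f^{-1}(y)$ be a continuum of diameter at least $30$ in a fiber of $\Theta$. By Lemma~\ref{level}, each of its points is at distance less than $16$ from $A(I(y))$. Moreover $|I(y)|\ge j+1$. Otherwise each $h_\sigma$ with $\sigma\in I(y)$ would take finitely many values on $C$ and so be constant there, contrary to \eqref{single}.

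If $\beta=0$, there is no such continuum, and Lemma~\ref{comp} gives $\UW_{m+j}(X)\le30$. Assume from now on that $\beta\ge1$.

Let $P$ be the simplicial complex whose vertices are the chains $I$ with $|I|\ge j+1$, and whose simplices are the nested families of such chains. Then
\[
\dim P\le m-j.
\]
For a chain $I$ define the open set
\[
G_I=\Bigl\{y:\min_{\sigma\in I}t_\sigma(y)>\max_{\sigma\notin I}t_\sigma(y)\Bigr\},\qquad\text{with }\max\varnothing=0 .
\]
We have $y\in G_{I(y)}$. If $G_I$ meets $G_J$, then $I\subset J$ or $J\subset I$.

Fix a metric on $Y$, and use the maximum metric on $Y\times[0,H]^j$. Consider the cover $\mathcal C_\eta(\Theta)$ from the proof of Lemma~\ref{comp}. It has multiplicity at most $m+j+1$. Call a member \emph{large} if its diameter is at least $30$. For small $\eta$ the following holds:
\begin{itemize}
\item[$(**)$] For each point $x$ of a large member there are a vertex $I$ of $P$ and a point $a\in A(I)$ with $\dist(x,a)<16$ and $B(f(x),\eta)\subset G_I$.
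\end{itemize}
Indeed, otherwise take counterexamples $x_\eta\to x$ with $\eta\to0$. After passing to a subsequence, the closures of their large members converge to a continuum $C\ni x$ as above. Then $I=I(f(x))$ and a suitable $a\in A(I)$ work for all late terms of the sequence, a contradiction. Fix $\eta$ satisfying $(**)$. We may assume that there is a large member, since otherwise we are done.

\emph{Step 2: the nerve.}
Replace each large member by a finite cover of it by nonempty open subsets of diameter less than $1$, called \emph{pieces}. We obtain a cover $\mathcal W$ of $X$ of mesh less than $30$, with nerve map $\nu\colon X\to K$. Let $K_0\subset K$ consist of the simplices having a piece as a vertex, together with their faces. Every simplex outside $K_0$ has dimension at most $m+j$.

Each vertex $W$ of $K_0$ contains a point of a large member. By $(**)$, there are a vertex $I_W$ of $P$ and a point $a_W\in A(I_W)$ with
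\[
f(W)\subset G_{I_W},\qquad W\subset B(a_W,46).
\]
The first inclusion shows that $W\mapsto I_W$ defines a simplicial map $\pi\colon K_0\to P$. For the other vertices of $K$, choose any $a_W\in W$.

Embed $X$ isometrically in a Banach space. Let $\kappa$ be the map from $K$ to that space which is affine on simplices and sends $W$ to $a_W$. Then $\|\kappa(\nu(x))-x\|<46$ for all $x$. Adjacent vertices of $K$ have images at distance less than $s=92$.

\emph{Step 3: a cover of $K_0$.}
Let $\mathcal A=\bigcup_\sigma A_\sigma$, and write $\xi_W$ for the barycentric coordinates of $\xi\in K$. The set
\[
E=\{(\pi(\xi),a_W):\xi\in K_0,\ \xi_W\ge1/|\mathcal W|\}\subset P\times\mathcal A
\]
is compact. For $y\in P$, let $I$ be the largest chain among the vertices of the smallest simplex containing $y$. Then $E(y)\subset A(I)$, so $|E(y)|\le(m+1)\beta$. Apply Lemma~\ref{sep} with
\[
k=2j,\qquad L=\lfloor(m+1)\beta^{1/(2j+1)}\rfloor+1\le3m\beta^{1/(2j+1)} .
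\]
It gives open sets $O_0,\dots,O_{2j}$, with $R=2(2j+1)Ls\le1656\,jm\beta^{1/(2j+1)}$. The open sets
\[
Q_i=\{\xi\in K_0:\ \xi_W>0\text{ and }(\pi(\xi),a_W)\in O_i\text{ for some }W\}
\]
cover $K_0$, because every $\xi$ has a coordinate at least $1/|\mathcal W|$. Let $\mu\colon K_0\to\triangle^{2j}$ be their nerve map. The target of $(\pi,\mu)\colon K_0\to P\times\triangle^{2j}$ has dimension at most $(m-j)+2j=m+j$.

A continuum $C$ in a fiber of $(\pi,\mu)$ lies in some $Q_i\cap\pi^{-1}(y)$. It is therefore covered by the open stars of the vertices $W$ with $a_W\in O_i(y)$. By connectedness, the points $a_W$ for those stars that meet $C$ lie in one $s$-component of $O_i(y)$. Hence $\diam\kappa(C)<R+2s$. By Lemma~\ref{comp}, $K_0$ has an open cover $\mathcal V$ of multiplicity at most $m+j+1$ whose members have $\kappa$-images of diameter less than $R+2s$.

\emph{Step 4: extension to $K$.}
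Subdivide $K$ so finely that two conditions hold. The $\kappa$-image of each open vertex star has diameter less than $1$. For each vertex $v$ of the subdivided $K_0$, its open star in $K_0$ lies in some $V(v)\in\mathcal V$.

For each $V\in\mathcal V$, merge into one set the open stars in $K$ of all $v$ with $V(v)=V$. Keep the stars of the vertices outside $K_0$ unchanged. A point outside $K_0$ lies in at most $m+j+1$ stars. A point $\xi\in K_0$ lies only in merged sets whose index $V$ contains $\xi$. So the resulting cover has multiplicity at most $m+j+1$. Pulling it back by $\nu$ gives
\[
\UW_{m+j}(X)\le R+2s+2+2\cdot46=R+278\le2000\,jm\beta^{1/(2j+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
Divide $[0,1]^{2j+1}$ into $q^{2j+1}$ equal cubes and take the barycentric subdivision. Let $\tau$ be the simplicial map to $\triangle^j$ which sends the centers of the cubical cells of dimensions $2i$ and $2i+1$ to vertex $i$, for $0\le i\le j$.

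If $y_i>0$, then $\tau^{-1}(y)$ is covered by the open stars of the vertices lying over $i$. This cover has multiplicity at most $2$, so $w_1(\tau)\le2\sqrt{2j+1}/q$. Each fiber is a cell complex with at most one cell for each simplex. Its first Betti number is thus at most $c_jq^{2j+1}$, where $c_j$ depends only on $j$.

Take $q=\lfloor(\beta/c_j)^{1/(2j+1)}\rfloor$. If this is zero, let $\tau$ be constant instead. Then $f=\tau\times\mathrm{id}_{[0,1]^{m-j}}$ has the required fibers. Lebesgue's covering theorem gives $\UW_{m+j}([0,1]^{m+j+1})\ge1$.
\end{proof}

\section{Contractible fibers: proof of Theorem \ref{B}(a)}

The union of two covers of multiplicities $k+1$ and $d+1$ has multiplicity at most $k+d+2$. The next lemma saves one.

\begin{lemma}\label{union}
Let $k,d\ge1$, and let $U,V$ be open subsets of a metric space. Let $\mathcal U$ be a finite open cover of the space $U$, of multiplicity at most $k+1$ and mesh at most $a$. Let $\mathcal V$ be a finite open cover of the space $V$, of multiplicity at most $d+1$ and mesh at most $b$. Suppose that $U\cap V$ is homotopy equivalent to a CW complex of dimension less than $k$. Then $U\cup V$ has a finite open cover of multiplicity at most $k+d+1$ and mesh at most $a+2b$.
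\end{lemma}

\begin{proof}
We may assume $U\cap V\ne\varnothing$. Let $p,q$ be the nerve maps of $\mathcal U,\mathcal V$. Regard $p$ as a map to the $k$-skeleton $\Delta$ of the full simplex on $\mathcal U$. This complex is $(k-1)$-connected. So there is a homotopy $H_t\colon U\cap V\to\Delta$ with $H_0=p$ and with $H_1$ constant at a vertex.

For each $d$-simplex $\tau$ of the nerve of $\mathcal V$, put $Q_\tau=U\cap q^{-1}(\mathring\tau)$. These sets are open, pairwise disjoint, and of diameter at most $b$. When $Q_\tau\neq\varnothing$, let $\rho_\tau$ be a simplicial retraction of $\Delta$ onto the subcomplex spanned by the members of $\mathcal U$ meeting $Q_\tau$. It is obtained by sending all other vertices to one of these. Note that $\rho_\tau\circ p=p$ on $Q_\tau$.

Choose a continuous function $u\colon U\cup V\to[0,1]$ equal to $0$ on $U\setminus V$ and to $1$ on $V\setminus U$. For $x\in V$, let $\mu(x)$ be the $(d+1)$-st largest coordinate of $q(x)$, or zero if there is none. Put $\alpha=1/(2d+2)$. The set
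\[
Z=\{x\in U\cap V:u(x)\ge1/4,\ \mu(x)\ge\alpha/2\}
\]
is closed in $U$ and contained in $\bigcup_\tau Q_\tau$. Choose a continuous $\lambda\colon U\cap V\to[0,1]$ which vanishes outside $Z$ and equals $1$ where $u\ge1/2$ and $\mu\ge\alpha$. Define $p'\colon U\to\Delta$ by
\[
p'(x)=\rho_\tau\bigl(H_{\lambda(x)}(x)\bigr)\ \text{ for }x\in Q_\tau,\qquad p'(x)=p(x)\ \text{ elsewhere}.
\]
This map is continuous on each $Q_\tau$ and equals $p$ on $U\setminus Z$, so it is continuous.

Consider the open sets
\begin{align*}
A'&=\{x\in U:p'(x)_A>0\}&&(A\in\mathcal U),\\
B'&=\{x\in V:u(x)>1/2,\ q(x)_B>\alpha\}&&(B\in\mathcal V).
\end{align*}
The sets $A'$ cover $U$. The sets $B'$ cover $V\setminus U$, since $q(x)$ has a coordinate at least $1/(d+1)$. We have $B'\subset B$. The set $A'$ lies in the union of $A$ and those $Q_\tau$ which meet $A$. So the mesh is at most $a+2b$.

A point lying in at most $d$ sets $B'$ lies in at most $k+d+1$ sets altogether. If $x$ lies in $d+1$ sets $B'$, then either $x\notin U$, or $\lambda(x)=1$ and $p'(x)$ is a vertex. Such a point lies in at most $d+2\le k+d+1$ sets.
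\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
We use Lacher's theorem \cite{La}: a proper cell-like surjection between Euclidean neighborhood retracts restricts to a homotopy equivalence $f^{-1}(O)\to O$ over every open set $O$. Contractible compact subsets of polyhedra are cell-like, so the theorem applies to $f$.

Assume $w_d(f)<1$, and use the notation from the first part of Section~\ref{prelim}. Let $Y_i$ be the union of the sets $\{t_\sigma>0\}$ over all $i$-simplices $\sigma$. These open sets are disjoint. Hence $f^{-1}(Y_i)$ has a finite open cover of multiplicity at most $d+1$ and mesh at most $1$.

We show by induction that $f^{-1}(Y_0\cup\dots\cup Y_i)$ has a finite open cover of multiplicity at most $(i+1)d+1$ and mesh at most $2i+1$. The case $i=0$ has just been proved. For $i\ge1$ put $O=(Y_0\cup\dots\cup Y_{i-1})\cap Y_i$. Scaling to zero the coordinates $t_\sigma$ with $\dim\sigma>i$ deformation retracts $O$ onto
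\[
\bigsqcup_{\dim\sigma=i}(\mathring\sigma\setminus\{\hat\sigma\})\simeq\bigsqcup S^{i-1}.
\]
So $f^{-1}(O)$ is homotopy equivalent to a complex of dimension at most $i-1<id$. Lemma~\ref{union}, with $k=id$, $a=2i-1$ and $b=1$, completes the step. The case $i=m$ is the theorem.
\end{proof}

\section{Ball fibers: proof of Theorem \ref{B}(b)}

We first construct a map of degree $\pm1$ to a sphere which sends each fiber into a set of small $d$-width. We then turn this map into a metric.

\begin{lemma}\label{map}
Let $m+d<n\le(m+1)d$ and $\eps>0$, and put $X=[0,1]^m\times[0,1]^{n-m}$. There are a continuous map $G$ from $X$ to the unit sphere of $\R^{n+1}$, and finite families $\mathcal O_0,\dots,\mathcal O_m$ of connected open subsets of $X$, with the following properties:
\begin{itemize}
\item $G$ is constant on $\partial X$ and has degree $\pm1$;
\item each $\mathcal O_i$ has multiplicity at most $d+1$, and $\diam G(O)<\eps$ for $O\in\mathcal O_i$;
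\item each fiber $\{y\}\times[0,1]^{n-m}$ is covered by one of the families $\mathcal O_i$.
\end{itemize}
\end{lemma}

We use the following theorem of Goodwillie \cite[Theorem 2.5]{Go}; see also \cite[Theorem 6.2.3]{MV}. Let $T\mapsto\mathcal X(T)$ be a cube of spaces indexed by the subsets of a nonempty finite set $S$. Suppose that for each $T\ne\varnothing$ the map $\operatorname{hocolim}_{T'\subsetneq T}\mathcal X(T')\to\mathcal X(T)$ is $k(T)$-connected, where $k(T)$ is nondecreasing in $T$. Then the cube is $k$-cartesian, where
\[
k=1-|S|+\min\sum_\alpha k(T_\alpha)
\]
and the minimum is over the partitions $\{T_\alpha\}$ of $S$ into nonempty sets. In particular, for a based cube, the total homotopy fiber is $(k-1)$-connected.

\begin{proof}[Proof of Lemma \ref{map}]
Write $S^n=\R^n\cup\{\infty\}$ and $Q=[0,1]^n\subset\R^n$. Fix a degree one map $c$ from $S^n$ to the unit sphere which is constant outside the interior of $Q$. Let $\gamma>0$ be small. For $i\in S=\{0,\dots,m\}$, let $D_i\subset\R^n$ be the set of points with at least $d+1$ coordinates in $\gamma(\mathbb Z+\frac{i}{m+1})$. Put $M_i=S^n\setminus(D_i\cap Q)$.

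The set $D_i$ is the $(n-d-1)$-skeleton of a cubical grid. Its complement is the union of the open barycentric stars of the centers of the cells of dimensions $n-d,\dots,n$. These stars have multiplicity $d+1$. Merge $S^n\setminus Q$ and all the stars not contained in the interior of $Q$ into one set. We obtain a finite open cover $\mathcal M_i$ of $M_i$ of multiplicity at most $d+1$. For small $\gamma$, its members have $c$-images of diameter less than $\eps$.

Consider the cube $\mathcal X(T)=\bigcap_{i\notin T}M_i$, with $\mathcal X(S)=S^n$, based at $\infty$. For $T\ne\varnothing$, the spaces $\mathcal X(T')$ with $T'\subsetneq T$ are the intersections of the open sets $\mathcal X(T)\cap M_i$, $i\in T$. Their homotopy colimit is therefore weakly equivalent to their union, which is
\[
\mathcal X(T)\setminus\Bigl(Q\cap\bigcap_{i\in T}D_i\Bigr).
\]
The cosets defining the $D_i$ are disjoint, so the removed polyhedron has codimension at least $|T|(d+1)\ge|T|d+1$. By general position we may take $k(T)=|T|d$. Hence the total homotopy fiber $\mathcal F$ is $((m+1)d-m-1)$-connected. Since $n\le(m+1)d$, we get
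\[
\pi_{n-m-1}(\mathcal F)=0 .
\]

By its definition \cite[\S1]{Go}, $\mathcal F$ is the space of maps $\Phi\colon[0,1]^{m+1}\to S^n$ such that $\Phi(t)\in M_i$ when $t_i=0$, and $\Phi(t)=\infty$ when some $t_i=1$. Take a degree one map $g\colon[0,1]^{m+1}\times[0,1]^{n-m-1}\to S^n$ sending the boundary to $\infty$. It represents an element of $\pi_{n-m-1}(\mathcal F)$. A based null-homotopy of this element is a map
\[
H\colon[0,1]^{m+1}\times[0,1]^{n-m}\to S^n .
\]
It equals $g$ on one facet, sends each facet $\{t_i=0\}$, $i\in S$, into $M_i$, and sends all other facets to $\infty$.

The facets $\{t_i=0\}$ form $\Lambda\times[0,1]^{n-m}$, where $\Lambda=\{t\in[0,1]^{m+1}:\min_it_i=0\}$ is an $m$-ball. Identify $\Lambda$ with $[0,1]^m$, and let $G_0\colon X\to S^n$ be the restriction of $H$. It sends $\partial X$ to $\infty$. The restriction of $H$ to the boundary of the $(n+1)$-cube has degree zero, so $G_0$ has degree $\pm1$.

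Put $G=c\circ G_0$. The components of the sets $G_0^{-1}(M)$, $M\in\mathcal M_i$, cover the compact facet $\{t_i=0\}$. Let $\mathcal O_i$ be a finite subcover. Each fiber lies in one of these facets, so all the required properties hold.
\end{proof}

Pulling back the round metric would not suffice, because a connected set with small image can have large diameter in the pulled-back length metric. The next lemma corrects this.

\begin{lemma}\label{metric}
Let $X=[0,1]^n$ with $n\ge3$, and let $G\colon X\to\R^N$ be continuous. Let $O_1,\dots,O_r\subset X$ be nonempty connected open sets with $\diam G(O_a)<\eps$. Then $X$ has a Riemannian metric in which $\diam O_a\le35\eps$ for all $a$, and
\[
|G(x)-G(x')|\le\dist(x,x')+3\eps\qquad\text{for all }x,x'\in X.
\]
\end{lemma}

\begin{proof}
By uniform approximation, it suffices to treat smooth $G$ and obtain $2\eps$ in place of $3\eps$. Choose $\delta>0$ with $\delta\operatorname{Lip}(G)\le\eps$. In each connected set $O_a\setminus\partial X$, choose a polygonal path $\Gamma_a$ passing within Euclidean distance $\delta/2$ of every point of $O_a$.

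Perturb the vertices slightly and generically. The paths become embedded and pairwise disjoint, and $\Gamma_a$ remains $\delta$-dense in $O_a$. Moreover, no line meets five edges with ten distinct endpoints. Indeed, the configurations of five segments meeting a common line form a semialgebraic set of dimension at most $(2n-2)+5(n+2)$, which is less than $10n$. Among any nine edges, five have ten distinct endpoints. So every line meets at most eight edges.

Surround each edge $e$ of $\Gamma_a$ by a thin solid ellipsoid in $O_a$. By compactness, we can arrange that every line meets at most eight ellipsoids, and that ellipsoids of different paths are disjoint. Let $\chi_e\colon X\to[0,1]$ be smooth, equal to $1$ on $e$, supported in its ellipsoid, and a monotone function of the quadratic polynomial defining that ellipsoid. Its total variation along any segment is at most $2$. Choose $c_a\in G(O_a)$ and put
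\[
\chi_a=1-\prod_{e\subset\Gamma_a}(1-\chi_e),\qquad G_1=G+\sum_a\chi_a\,(c_a-G).
\]
Then $|G_1-G|\le\eps$, and $G_1$ is constant on each $\Gamma_a$. Also
\[
dG_1=\Bigl(1-\sum_a\chi_a\Bigr)dG+\sum_a(c_a-G)\,d\chi_a .
\]
Hence $G_1$ sends a segment of Euclidean length at most $\delta$ to a curve of length at most $\eps+8\cdot2\eps=17\eps$.

Give $X$ the metric $G_1^*g_{\mathrm{euc}}+\eta^2g_{\mathrm{euc}}$ with $\eta>0$. The map $G_1$ is then $1$-Lipschitz, which gives the required inequality for $G$. Any two points of $O_a$ are joined by two segments of Euclidean length at most $\delta$ and a part of $\Gamma_a$. Thus $\diam O_a\le34\eps+O(\eta)\le35\eps$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $\eps<1/4$, and note that $n>m+d\ge2$. Apply Lemma~\ref{metric} to the map $G$ and to all members of the families $\mathcal O_i$ from Lemma~\ref{map}. In the resulting metric, $w_d(f)\le35\eps$.

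Suppose that $X$ has a finite open cover $\{W\}$ of multiplicity at most $n$ and mesh less than $1/4$. Choose $x_W\in W$, with $x_W\in\partial X$ whenever $W$ meets $\partial X$. Put $G_2=\sum_W\phi_W\,G(x_W)$. Then $|G_2-G|\le1/4+3\eps<1$, and $G_2=G$ on $\partial X$. So $G_2/|G_2|$ is homotopic to $G$ relative to $\partial X$ and has degree $\pm1$. But its image lies in finitely many linear subspaces of $\R^{n+1}$, each spanned by at most $n$ vectors. It is therefore not surjective, a contradiction.

Hence $\UW_{n-1}(X)\ge1/4$. Multiplying all distances by $4$ gives $\UW_{n-1}(X)\ge1$ and $w_d(f)\le140\eps$. Since $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

\end{document}
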